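\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\Csp}{\mathcal{C}}
\newcommand{\Ccsp}{\mathcal{C}_{\mathrm{c}}}
\newcommand{\Lsp}{\mathcal{L}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\img}{\mathbf{i}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\til}{\widetilde}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Matrix}[1]{\begin{pmatrix}#1\end{pmatrix}}
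\newcommand{\hk}{\mathsf{k}}
\newcommand{\heat}{\mathsf{H}}
\newcommand{\qfn}{\mathsf{q}}
\newcommand{\pfn}{\mathsf{p}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\qic}{q_{\mathrm{ic}}}
\newcommand{\fic}{f_{\mathrm{ic}}}
\newcommand{\bic}{\beta_{\mathrm{ic}}}
\newcommand{\ptc}{p_{\mathrm{tc}}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\LU}{\mathsf{U}}
\newcommand{\LV}{\mathsf{V}}
\newcommand{\Sm}{\mathsf{S}}
\newcommand{\jost}{\mathsf{J}}
\newcommand{\Sa}{\mathsf{a}}
\newcommand{\Sb}{\mathsf{b}}
\newcommand{\Sr}{\mathsf{r}}
\newcommand{\Sat}{\til{\mathsf{a}}}
\newcommand{\Sbt}{\til{\mathsf{b}}}
\newcommand{\Srt}{\til{\mathsf{r}}}
\newcommand{\oid}{\mathbf{1}}
\newcommand{\op}{\mathbf{1}_{+}}
\newcommand{\om}{\mathbf{1}_{-}}
\newcommand{\orho}{\boldsymbol{\rho}}
\newcommand{\orhot}{\til{\boldsymbol{\rho}}}
\newcommand{\oA}{\mathbf{A}}
\newcommand{\oAt}{\til{\mathbf{A}}}
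\newcommand{\oM}{\mathbf{M}}
\newcommand{\oMt}{\til{\mathbf{M}}}
\newcommand{\oN}{\mathbf{N}}
\newcommand{\oZ}{\mathbf{Z}}
\newcommand{\at}[1]{\prescript{}{0}{\big[}#1\big]_{0}}

\title{A short proof of integrability in the weak noise theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We revisit the variational problem that governs the small-noise large deviations of the Stochastic Heat Equation under finitely many terminal constraints.
Tsai proved that minimizers exist, that each of them solves the imaginary-time Nonlinear Schr\"odinger system with a sum of delta functions as the terminal condition, and that, for rapidly decaying initial data, each is given by the operator formulas of Krajenbrink and Le Doussal.
We give a short, self-contained proof of these statements in the same generality.
The equations and the terminal condition come together from the Lagrange multiplier rule, applied in the noise variable.
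The formulas come from Cauchy's integral formula and a linear ODE for the operator that has to be inverted.
\end{abstract}

\maketitle

\section{Introduction and results}
\label{s.intro}

When a system driven by weak Gaussian noise reaches an atypical state, it most likely does so through the noise of least energy that produces this state.
The Freidlin--Wentzell theory \cite{FW} thereby reduces questions about large deviations to constrained minimization in a Hilbert space.
For the Stochastic Heat Equation (SHE), whose logarithm solves the Kardar--Parisi--Zhang equation, the large deviation principle was established by Lin and Tsai \cite{LT}.

In physics, the analysis of the resulting variational problem is called the \emph{weak noise theory} \cite{KK,MKV}.
Janas, Kamenev, and Meerson \cite{JKM} observed that its Hamilton equations form an integrable system, the imaginary-time Nonlinear Schr\"odinger (NLS) equations.
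Krajenbrink and Le Doussal \cite{KLD}, building on \cite{Kra}, solved this system at a physics level of rigor in terms of resolvents and Fredholm determinants.
Tsai \cite{Tsai} turned these predictions into a theorem with two parts.
The first says that minimizers exist and solve the NLS equations, and the second that every minimizer obeys the formulas of \cite{KLD}.

This paper gives a simpler proof of both parts, which are restated as Theorems~\ref{t.NS} and~\ref{t.formula}.
No result of \cite{Tsai} or \cite{LT} enters the proof, and the facts we need about the scattering transform are proven as well.
The application to the delta initial condition in \cite[Section~2.3]{Tsai} is not treated here.
We know of no proof of the two theorems other than the original one, so we compare with that.

For Theorem~\ref{t.NS}, the proof in \cite{Tsai} varies the solution $q$ away from the constrained points and obtains a weak equation for the conjugate field $p$.
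Two difficulties follow: $p$ is at first only locally square integrable, and its terminal value might contain derivatives of delta functions.
They are overcome in \cite[Sections~3.2 and 3.4--3.6]{Tsai} through local and global integral representations, several cutoff limits, and an approximate sign property proven by two surgeries on the minimizer.
We vary the noise $w$ instead.
Each constraint is a power series in $w$, whose gradient is $q$ times the backward solution issued from the constrained point.
These gradients are linearly independent, so the multiplier rule writes $p=w/q$ as a linear combination of the backward solutions.
This one identity contains the continuity of $p$, its equation, and its terminal condition, and none of the steps just listed is needed.

For Theorem~\ref{t.formula}, the proof in \cite{Tsai} sets up a matrix Riemann--Hilbert problem on two contours, takes its Fourier transform, eliminates the middle region, and inverts a $2\times2$ matrix of operators.
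It then differentiates a determinant twice under a nondegeneracy hypothesis, which a continuation argument finally removes.
We write down a solution of the relevant integral equation as a contour integral and check it with Cauchy's formula.
The existence of this solution shows that the operator $\oM$ to be inverted satisfies a linear ODE $\partial_x\oM=\oM\oN$, with $\oN$ of rank one.
Invertibility for all $x$ and the determinant formula both follow from this ODE.

Most of the tools are classical, and we end the introduction by recording where they come from.
The multiplier rule in the space of noises is standard for finite-dimensional diffusions; see \cite{Bis,STGS}.
It is used formally in the weak noise theory \cite{MKV}; see also the recent work \cite{LD} in two dimensions.
The series for $q$ and its $\Lsp^2$ estimate are those of the chaos expansion of the SHE, and continuity of the series in a weak topology appears in \cite{LT}.
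The perturbation in Lemma~\ref{l.bump} is the one in \cite[Section~3.1 and Appendix~A]{Tsai}; our additional use of it is to verify the hypothesis of the multiplier rule.
The integral equations of Section~\ref{s.marchenko} are the Marchenko equations of \cite{ZS,AKNS}.
Contours that pass beyond all the poles appear in \cite{AKNS} as well as in \cite{Tsai}, and we refer to \cite{FT,vdM} for the general theory.
That a product of Hankel operators has a rank-one derivative is used in \cite{TW,Kra,KLD,Bot,Tsai}, and \cite{Bot} derives the determinant formula assuming invertibility.
Deducing invertibility from solvability for all $x$ is in the spirit of the triangular factorization theory of Gohberg and Krein \cite{GK}.

\subsection*{Outline.}
Section~\ref{s.results} contains the statements and the definitions.
Theorem~\ref{t.NS} is proven in Section~\ref{s.NS}, and Theorem~\ref{t.formula} in Section~\ref{s.solving}.
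Two short appendices prove the facts about the linear heat equation that we use.

\section{Results and discussions}
\label{s.results}

\subsection{The variational problem}

The following data are fixed throughout: a time $T\in(0,\infty)$, points $\xi_1<\dots<\xi_\mm$, real numbers $\alpha_1,\dots,\alpha_\mm$, and a nonzero measure on $\R$ of the form
\begin{align}
	\label{e.qic}
	\qic=\sum_{j=1}^{\nn}e^{\beta_j}\delta_{\zeta_j}+\fic,
	\qquad
	\fic\geq0,
	\qquad
	\sup_{x\in\R}\fic(x)e^{-\beta|x|}<\infty\ \text{ for all }\beta>\bic.
\end{align}
Here $\nn\geq0$, $\beta_j,\zeta_j\in\R$, and $\bic\in[-\infty,\infty)$.
For a real $w\in\Lsp^2:=\Lsp^2([0,T]\times\R)$, let $\qfn[w]$ be the solution of $\partial_tq=\frac12\partial_{xx}q+wq$ started from $\qic$, given by the series \eqref{e.series} below.
The problem is
\begin{align}
	\label{e.min}
	\inf\big\{\tfrac12\norm{w}_2^2\,:\,w\in\Lsp^2,\ \qfn[w](T,\xi_i)=e^{\alpha_i}\text{ for }i=1,\dots,\mm\big\}.
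\end{align}

\subsection{Main result}

The first theorem that we reprove is \cite[Theorem~2.1]{Tsai}.

\begin{thm}
\label{t.NS}
The infimum in \eqref{e.min} is attained.
For any minimizer $w$, the functions $q:=\qfn[w]$ and $p:=w/q$ belong to $\Csp^\infty((0,T)\times\R)$, after $w$ is modified on a null set.
There are $\gamma_1,\dots,\gamma_\mm\in\R$ such that
\begin{align}
	\label{e.NS.q}
	\partial_tq&=\tfrac12\partial_{xx}q+pq^2,& q(0,\cdot)&=\qic,
	\\
	\label{e.NS.p}
	-\partial_tp&=\tfrac12\partial_{xx}p+p^2q,& p(T,\cdot)&=\ptc:=\sum\nolimits_{i=1}^{\mm}\gamma_i\delta_{\xi_i}
\end{align}
hold in the Duhamel sense of Definition~\ref{d.duhamel}, and the equations hold classically in $(0,T)\times\R$.
Moreover, given an integer $\ell\geq0$, $\delta>0$, and $\beta>\bic$, there is $c=c(\ell,\delta,\beta,\norm{w}_2)$ such that, on $[\delta,T-\delta]\times\R$,
\begin{align}
	\label{e.bounds}
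	|\partial_x^\ell q(t,x)|\leq c\,e^{\beta|x|},
	\qquad
	|\partial_x^\ell p(t,x)|\leq c\sum_{i=1}^{\mm}\exp\Big(-\frac{(\xi_i-x)^2}{2(1+\delta)(T-t)}\Big).
\end{align}
\end{thm}

For the second theorem, let $\bic=-\infty$ and take $(p,q)$ from Theorem~\ref{t.NS}.
By direct computation, \eqref{e.NS.q}--\eqref{e.NS.p} give $\partial_t\LU-\partial_x\LV+[\LU,\LV]=0$ for the Lax pair
\begin{align*}
	\LU:=\Matrix{-\frac{\img}{2}\lambda&-p\\ q&\frac{\img}{2}\lambda},
	\qquad
	\LV:=\Matrix{\frac14\lambda^2-\frac12pq&-\frac{\img}{2}\lambda p+\frac12\partial_xp\\ \frac{\img}{2}\lambda q+\frac12\partial_xq&-\frac14\lambda^2+\frac12pq}.
\end{align*}
Put $\sigma_3:=\mathrm{diag}(1,-1)$.
For $\lambda\in\R$ and $t\in(0,T)$, the \textbf{Jost solutions} $\jost^\pm$ are the matrix solutions of $\partial_x\jost=\LU\jost$ such that $\jost^\pm e^{\img\lambda x\sigma_3/2}\to I$ as $x\to\pm\infty$.
The \textbf{scattering matrix} $\Sm:=(\jost^+)^{-1}\jost^-$ does not depend on $x$.
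We show in Section~\ref{s.forward} that
\begin{align}
	\label{e.S}
	\Sm(\lambda;t)=\Matrix{\Sa(\lambda)&\Sbt(\lambda)e^{\lambda^2t/2}\\ \Sb(\lambda)e^{-\lambda^2t/2}&\Sat(\lambda)}
\end{align}
for entire functions $\Sa,\Sat,\Sb,\Sbt$, and that for all large $v_0>0$ we have $\Sa\neq0$ on $\{\im\lambda\geq v_0\}$ and $\Sat\neq0$ on $\{\im\lambda\leq-v_0\}$.
Choose any $v_0>0$ with this property.
With $\Sr:=\Sb/\Sa$ and $\Srt:=\Sbt/\Sat$, set
\begin{align}
	\label{e.rho}
	\rho(s;t,x):=\int_{\R+\img v_0}\frac{\d\lambda}{2\pi}\,\Sr(\lambda)e^{-\lambda^2t/2+\img\lambda(s+x)},
	\qquad
	\til\rho(s;t,x):=\int_{\R-\img v_0}\frac{\d\lambda}{2\pi}\,\Srt(\lambda)e^{\lambda^2t/2+\img\lambda(s-x)}.
\end{align}

Let $\orho=\orho_{t,x}$ and $\orhot=\orhot_{t,x}$ be the integral operators on $\R$ with kernels $\rho(s-s';t,x)$ and $\til\rho(s-s';t,x)$.
Write $\oid$ for the identity and $\oid_\pm$ for multiplication by $1_{\{\pm s>0\}}$.
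The functions in \eqref{e.rho} may grow in one direction, so products are understood as compositions of kernels; the truncations $\op\orho\om$ and $\om\orhot\op$ are Hilbert--Schmidt by \eqref{e.R.bd} below.
A kernel is \textbf{almost continuous} if it equals a continuous function $g(s,s')$, possibly multiplied by $1_{\{\pm s>0\}}$, by $1_{\{\pm s'>0\}}$, or by both.
For an operator $\mathbf{f}$ with such a kernel, we put ${}_0[\mathbf{f}]_0:=g(0,0)$.
The following is \cite[Theorem~2.3]{Tsai}.

\begin{thm}
\label{t.formula}
Let $\bic=-\infty$, let $(p,q)$ come from any minimizer $w$, and let $(t,x)\in(0,T)\times\R$.
On $\Lsp^2(\R)$, the operator $\op\orho\om\orhot\op$ is trace-class, and both $\oid-\op\orho\om\orhot\op$ and $\oid-\om\orhot\op\orho\om$ are boundedly invertible.
The four operators in brackets below have almost continuous kernels, and
\begin{align}
	\label{e.formula.p}
	p(t,x)&=-\at{\orhot\op(\oid-\op\orho\om\orhot\op)^{-1}}=-\at{(\oid-\om\orhot\op\orho\om)^{-1}\om\orhot},
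	\\
	\label{e.formula.q}
	q(t,x)&=\at{(\oid-\op\orho\om\orhot\op)^{-1}\op\orho}=\at{\orho\om(\oid-\om\orhot\op\orho\om)^{-1}},
	\\
	\label{e.formula.det}
	w(t,x)&=(pq)(t,x)=\partial_{xx}\log\det(\oid-\op\orho\om\orhot\op).
\end{align}
\end{thm}

\subsection{A discussion about the multipliers $\gamma_i$}

Physics derivations such as \cite{KLD} obtain $\ptc$ by replacing the constraints with a linear weight, which amounts to considering the functional $\frac12\norm{w}_2^2-\sum_i\gamma_i\,\qfn[w](T,\xi_i)$.
It is noted in \cite[Section~2.6]{Tsai} that one cannot return to \eqref{e.min} by inverting a Legendre-like transform, and the question is raised there whether this approach can lead to a proof of Theorem~\ref{t.NS}.
Section~\ref{s.multiplier} shows that every minimizer of \eqref{e.min} is a \emph{critical point} of the weighted functional for suitable $\gamma_i$.
This suffices, so we never need to know whether it minimizes that functional.

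\subsection{Notation and definitions}

We write $z=(t,x)$ and $\heat:=\partial_t-\frac12\partial_{xx}$.
The heat kernel is $\hk(t,x):=(2\pi t)^{-1/2}e^{-x^2/(2t)}$ for $t>0$, and $\hk:=0$ for $t\leq0$.
Integrals in $z$ run over $[0,T]\times\R$, and $\ip{\cdot,\cdot}$ is the inner product of $\Lsp^2$ or of its tensor powers.
Constants $c$ may vary between occurrences and may depend on the fixed data.
The free solution $q_0(t,x):=\int_\R\qic(\d y)\,\hk(t,x-y)$ is smooth and positive for $t>0$.
By \eqref{e.qic}, for each $\beta>\bic$,
\begin{align}
	\label{e.q0}
	q_0(t,x)\leq c(\beta)\Big(e^{\beta|x|}+\sum\nolimits_j\hk(t,x-\zeta_j)\Big),
	\qquad t\in(0,T].
\end{align}

\begin{defn}
\label{d.duhamel}
With $w=pq$, Equations~\eqref{e.NS.q}--\eqref{e.NS.p} hold in the \textbf{Duhamel sense} if $q\in\Csp((0,T]\times\R)$, $p\in\Csp([0,T)\times\R)$, and, at every point of these respective domains,
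\begin{align}
	\label{e.int.q}
	q(z)&=q_0(z)+\int\d z'\,\hk(z-z')\,(wq)(z'),
	\\
	\label{e.int.p}
	p(z)&=\sum\nolimits_i\gamma_i\hk(T-t,\xi_i-x)+\int\d z'\,\hk(z'-z)\,(wp)(z'),
\end{align}
where both integrals converge absolutely and define elements of $\Lsp^2$.
\end{defn}

Iterating \eqref{e.int.q} leads to the series that defines $\qfn[w]$ on $(0,T]\times\R$:
\begin{align}
	\label{e.series}
	\qfn[w](z):=\sum_{n\geq0}\ip{\psi^z_n,w^{\otimes n}},
	\qquad
	\psi_n^z(z_1,\dots,z_n):=q_0(z_1)\,\hk(z_2-z_1)\cdots\hk(z-z_n),
\end{align}
where $\psi_0^z:=q_0(z)$.
Its standard properties are proven in Appendix~\ref{s.a.q}; see also Remark~\ref{r.defn} there.

\begin{lem}
\label{l.q}
Let $w\in\Lsp^2$.
\begin{enumerate}[leftmargin=20pt,label=(\alph*)]
\item\label{l.q.norm}
We have $\norm{\psi_n^z}_2\leq C_nq_0(z)$, where $C_n=C_n(T)$ and $\sum_nC_nr^n<\infty$ for every $r>0$.
\item\label{l.q.bd}
We have $c^{-1}q_0\leq\qfn[w]\leq c\,q_0$, where $c=c(\norm{w}_2)$.
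\item\label{l.q.unique}
The function $\qfn[w]$ is continuous, and it is the only solution $q$ of \eqref{e.int.q} with $q/q_0$ bounded.
\end{enumerate}
\end{lem}

\section{The NLS equations via Lagrange multipliers: Proof of Theorem~\ref{t.NS}}
\label{s.NS}

\subsection{The gradients of the constraints}

Set $\Q_i(w):=\qfn[w](T,\xi_i)$, and define the backward solutions
\begin{align*}
	\pfn_i[w](z):=\sum_{n\geq0}\int\d z_1\cdots\d z_n\,\hk(z_1-z)\,w(z_1)\,\hk(z_2-z_1)\cdots w(z_n)\,\hk((T,\xi_i)-z_n),
\end{align*}
the term $n=0$ being $\hk(T-t,\xi_i-x)$.
After the time reversal $t\mapsto T-t$, this is the series \eqref{e.series} with the initial condition $\delta_{\xi_i}$.
By Lemma~\ref{l.q}, the function $\pfn_i[w]$ is therefore continuous on $[0,T)\times\R$, solves \eqref{e.int.p} with $\gamma_j=1_{\{j=i\}}$, and satisfies
\begin{align}
	\label{e.pi.bd}
	0<\pfn_i[w](t,x)\leq c(\norm{w}_2)\,\hk(T-t,\xi_i-x).
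\end{align}

\begin{lem}
\label{l.gradient}
The function $\Q_i:\Lsp^2\to\R$ is weakly sequentially continuous and continuously Fr\'echet differentiable, with $\nabla\Q_i(w)=\qfn[w]\,\pfn_i[w]$.
\end{lem}

\begin{proof}
Write $\psi_n:=\psi_n^{(T,\xi_i)}$.
The polynomial $w\mapsto\ip{\psi_n,w^{\otimes n}}$ is bounded by $\norm{\psi_n}_2\norm{w}_2^n$, and its derivative by $n\norm{\psi_n}_2\norm{w}_2^{n-1}$.
By Lemma~\ref{l.q}\ref{l.q.norm}, the series for $\Q_i$ and the differentiated series converge uniformly on bounded sets.
In particular, $\Q_i$ is $\Csp^1$.

If $w_k\to w$ weakly, then $(w_k)$ is bounded.
Further, $w_k^{\otimes n}\to w^{\otimes n}$ weakly, as one sees by testing against products $f_1\otimes\dots\otimes f_n$, whose span is dense.
Thus the series converges term by term, and $\Q_i(w_k)\to\Q_i(w)$.

Finally, the derivative of $\Q_i$ in a direction $h$ is
\begin{align*}
	\sum_{n,n'\geq0}\ip{\psi_{n+1+n'},\,w^{\otimes n}\otimes h\otimes w^{\otimes n'}}
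	=\int\d z\,\qfn[w](z)\,h(z)\,\pfn_i[w](z).
\end{align*}
Indeed, once the argument $z$ of $h$ is fixed, integrating out the $n$ earlier variables gives the $n$-th term of $\qfn[w](z)$, and integrating out the $n'$ later ones gives the $n'$-th term of $\pfn_i[w](z)$.
Fubini's theorem applies because the left side is finite for $|w|$ and $|h|$.
\end{proof}

\subsection{Moving the terminal values}

\begin{lem}
\label{l.bump}
Let $w\in\Lsp^2$ and $q:=\qfn[w]$, and let $g\in\Ccsp^\infty((0,T]\times\R)$ satisfy $q+g>0$.
Then
\begin{align*}
	w^g:=w+\frac{\heat g-wg}{q+g}\in\Lsp^2
	\qquad\text{and}\qquad
	\qfn[w^g]=q+g.
\end{align*}
\end{lem}

\begin{proof}
The continuous function $q+g$ is bounded away from zero on the support of $g$, so $w^g\in\Lsp^2$.
We have $w^g\,(q+g)=wq+\heat g$ and $g(z)=\int\d z'\,\hk(z-z')\,\heat g(z')$.
Hence $q+g$ solves \eqref{e.int.q} for $w^g$, and Lemma~\ref{l.q}\ref{l.q.unique} applies.
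\end{proof}

Fix $g_1,\dots,g_\mm\in\Ccsp^\infty((0,T]\times\R)$ with $g_j(T,\xi_i)=1_{\{i=j\}}$.
We use Lemma~\ref{l.bump} twice.

First, take $w=0$ and $g=q_0\,(e^{\theta}-1)$, where $\theta:=\sum_j(\alpha_j-\log q_0(T,\xi_j))\,g_j$.
Then $\Q_i(w^g)=e^{\alpha_i}$ for all $i$, so the constraints in \eqref{e.min} can be met.

Second, take any $w$ and $g=\e g_j$ with $|\e|$ small.
Then $\Q_i(w^{g})=\Q_i(w)+\e1_{\{i=j\}}$, while $w^{g}=w+\e h_j+O(\e^2)$ in $\Lsp^2$ for $h_j:=(\heat g_j-wg_j)/q$.
Differentiating at $\e=0$ gives
\begin{align}
	\label{e.dual}
	\ip{\nabla\Q_i(w),h_j}=1_{\{i=j\}}.
\end{align}
Note also that $\norm{h_j}_2\leq c(\norm{w}_2)$, by the lower bound in Lemma~\ref{l.q}\ref{l.q.bd}.

\subsection{Existence and the multiplier rule}
\label{s.multiplier}

A minimizing sequence for \eqref{e.min} is bounded, so a subsequence converges weakly.
The limit meets the constraints by Lemma~\ref{l.gradient}.
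It is a minimizer because the norm is weakly lower semicontinuous.

Now let $w$ be any minimizer and let $h\in\Lsp^2$.
Restrict \eqref{e.min} to the functions $w+a_0h+\sum_ja_jh_j$, with $(a_0,\dots,a_\mm)\in\R^{\mm+1}$.
The origin is a minimizer of this finite-dimensional problem.
The constraints are $\Csp^1$, and their Jacobian at the origin has rank $\mm$ by \eqref{e.dual}.
The Lagrange multiplier rule of calculus provides $\gamma_1,\dots,\gamma_\mm\in\R$ with
\begin{align*}
	\ip{w,h}=\sum\nolimits_i\gamma_i\ip{\nabla\Q_i(w),h},
	\qquad
	\ip{w,h_j}=\gamma_j.
\end{align*}
The second identity shows that $\gamma_j$ does not depend on $h$ and that $|\gamma_j|\leq c(\norm{w}_2)$.
The first then says that $w=\sum_i\gamma_i\nabla\Q_i(w)$.
Use Lemma~\ref{l.gradient} and divide by $q=\qfn[w]>0$ to get, almost everywhere,
\begin{align}
	\label{e.key}
	p=\frac{w}{q}=\sum_{i=1}^{\mm}\gamma_i\,\pfn_i[w].
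\end{align}
From here on, $p$ denotes the right side of \eqref{e.key}, and $w=pq$.

\subsection{The Duhamel sense}

By Lemma~\ref{l.q} and \eqref{e.key}, the functions $q$ and $p$ are continuous and satisfy \eqref{e.int.q}--\eqref{e.int.p}, with absolutely convergent integrals.
In addition,
\begin{align}
	\label{e.pq.bd}
	q\leq c\,q_0,
	\qquad
	|p|\leq c\,p_0,
	\qquad\text{where }p_0(t,x):=\sum\nolimits_i\hk(T-t,\xi_i-x)\text{ and }c=c(\norm{w}_2).
\end{align}
It remains to check that the two integrals are in $\Lsp^2$.
Since $\hk\in\Lsp^2$, Young's inequality reduces this to showing that $wp$ and $wq$ are integrable on $[0,T]\times\R$.
The first is integrable because $w,p_0\in\Lsp^2$.
For the second, $|wq|\leq c\,p_0q_0^2$, and \eqref{e.q0} gives $q_0^2\leq c\,e^{2\beta|x|}+c\,t^{-1/2}\sum_j\hk(t,x-\zeta_j)$.
By the semigroup property, $\int_\R\d x\,p_0q_0^2\leq c\,(1+t^{-1/2})$, which is integrable in $t$.

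\subsection{Smoothness and the bounds}

By \eqref{e.int.q}--\eqref{e.int.p}, the NLS equations hold in $(0,T)\times\R$ in the sense of distributions.
Fix $(t,x)\in[\delta,T-\delta]\times\R$ and put $\eta:=\frac12\min\{\delta,\delta^2\}$.
Let $D_\ell$ be the open square centered at $(t,x)$ with side $(1+2^{-\ell})\eta$.
Denote by $B$ and $\til B$ the right sides in \eqref{e.bounds} at this point, without the constant $c$.

For $(t',x')\in D_0$, we have $t'\geq\delta/2$ and
\begin{align*}
	\tfrac\delta2\leq T-t'\leq(1+\tfrac\delta2)(T-t),
	\qquad
	(\xi_i-x)^2\leq\tfrac{1+\delta}{1+\delta/2}(\xi_i-x')^2+c(\delta).
\end{align*}
Together with \eqref{e.q0} and \eqref{e.pq.bd}, this shows that $u:=q/B$ and $\til u:=p/\til B$ are bounded on $D_0$ by $c=c(\delta,\beta,\norm{w}_2)$.
Also $B\til B\leq c$, since $\til B$ has Gaussian decay in $x$.
The rescaled functions satisfy
\begin{align}
	\label{e.rescaled}
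	(\partial_t-\tfrac12\partial_{xx})u=B\til B\,\til uu^2,
	\qquad
	(-\partial_t-\tfrac12\partial_{xx})\til u=B\til B\,\til u^2u.
\end{align}

Suppose that the weak $x$-derivatives of $u$ and $\til u$ of order at most $\ell$ are bounded on $D_\ell$.
By the Leibniz rule, so are those of the right sides in \eqref{e.rescaled}.
The interior gradient estimate (Lemma~\ref{l.interior}), applied to $\partial_x^\ell u$ and $\partial_x^\ell\til u$, then bounds the derivatives of order $\ell+1$ on $D_{\ell+1}$.
By induction, $|\partial_x^\ell u|+|\partial_x^\ell\til u|\leq c(\ell,\delta,\beta,\norm{w}_2)$ on $D_\ell$ for every $\ell$.
The equations express time derivatives through space derivatives, so all weak derivatives are bounded on the square of side $\eta$.
Hence $p$ and $q$ are smooth and solve the equations classically.
Evaluating the bound at the center of $D_\ell$ gives \eqref{e.bounds}, and Theorem~\ref{t.NS} is proven.

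\section{Solving the NLS equations via a linear ODE: Proof of Theorem~\ref{t.formula}}
\label{s.solving}

In this section $\bic=-\infty$.
By \eqref{e.bounds} and the equations, $p$, $q$, and their derivatives decay in $x$ faster than any exponential, locally uniformly in $t\in(0,T)$.
We usually drop $t$ from the notation and write a prime for $\partial_x$.

\subsection{The Jost solutions and the scattering matrix}
\label{s.forward}

Let $X^\pm$ and $Y^\pm$ be the first and second columns of $\jost^\pm e^{\img\lambda x\sigma_3/2}$, and let $e_1,e_2$ be the standard basis vectors.
Write
\begin{align*}
	\Sm(\lambda;t)=\Matrix{\Sa_t&\Sbt_t\\ \Sb_t&\Sat_t},
	\qquad
	P(x):=\int_x^\infty\d y\,(pq)(y).
\end{align*}

\begin{lem}
\label{l.jost}
The vectors $X^\pm,Y^\pm$ and the matrix $\Sm$ extend to entire functions of $\lambda$.
For every $v\geq0$, the following hold, with bounds that are locally uniform in $x$.
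\begin{enumerate}[leftmargin=20pt,label=(\alph*)]
\item\label{l.jost.a}
The quantities $X^+-e_1$, $Y^--e_2$, and $\Sat_t-1$ are $O((1+|\lambda|)^{-1})$ on $\{\im\lambda\leq v\}$.
The same is true of $X^--e_1$, $Y^+-e_2$, and $\Sa_t-1$ on $\{\im\lambda\geq-v\}$.
\item\label{l.jost.b}
Both $\Sb_t$ and $\Sbt_t$ are $O((1+|\lambda|)^{-2})$ on $\{|\im\lambda|\leq v\}$.
\item\label{l.jost.c}
As $\kappa\to+\infty$, we have $\kappa\,(e_1-X^+|_{\lambda=-\img\kappa})\to(P,q)^{\mathrm t}$ and $\kappa\,(e_2-Y^+|_{\lambda=\img\kappa})\to(-p,P)^{\mathrm t}$.
\end{enumerate}
\end{lem}

\begin{proof}
Swapping the two coordinates replaces $(\lambda,p,q)$ with $(-\lambda,-q,-p)$ in $\LU$, and exchanges $X^\pm,\Sa_t,\Sb_t$ with $Y^\pm,\Sat_t,\Sbt_t$.
The reflection $x\mapsto-x$ replaces $(\lambda,p,q)$ with $(-\lambda,-p(-\cdot),-q(-\cdot))$, and exchanges $\jost^+$ with $\jost^-$.
It thus suffices to treat $X:=X^+$, $\Sat_t$, and $\Sb_t$.

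The equations $X_1'=-pX_2$ and $X_2'=\img\lambda X_2+qX_1$, with the normalization at $+\infty$, read
\begin{align}
	\label{e.volterra}
	X_1(x)=1+\int_x^\infty\d y\,(pX_2)(y),
	\qquad
	X_2(x)=-\int_x^\infty\d y\,e^{-\img\lambda(y-x)}(qX_1)(y).
\end{align}
For $\im\lambda\leq v$, this is a Volterra system for $(X_1,e^{vx}X_2)$ whose kernel is bounded by the integrable function $e^{v|y|}(|p|+|q|)(y)$.
The $n$-th term of its Picard series is at most $c^n/n!$.
As $v$ is arbitrary, $X$ is entire in $\lambda$ and continuous in $(t,x)$, and $|X_1|+e^{vx}|X_2|\leq c$ for $x\in\R$ and $\im\lambda\leq v$.
In particular, $X_1'=-pX_2$ is bounded.
Integration by parts gives
\begin{align}
	\label{e.parts}
	\img\lambda X_2(x)=-(qX_1)(x)-\int_x^\infty\d y\,e^{-\img\lambda(y-x)}(qX_1)'(y).
\end{align}
Hence $e^{vx}|\lambda X_2|\leq c$, and the first equation in \eqref{e.volterra} then yields
\begin{align}
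	\label{e.X.bd}
	|X_1-1|+e^{vx}|X_2|\leq c\,(1+|\lambda|)^{-1},
	\qquad x\in\R,\ \im\lambda\leq v.
\end{align}
For $\lambda=-\img\kappa$, the integral in \eqref{e.parts} is $O(1/\kappa)$, so $\kappa X_2\to-q$ uniformly in $x$.
By \eqref{e.volterra}, $\kappa(X_1-1)\to-P$.
This proves \ref{l.jost.c}.

Since $\LU$ is traceless, $\det\jost^\pm=\det\Sm=1$, so the first column of $\Sm^{-1}=(\jost^-)^{-1}\jost^+$ is $(\Sat_t,-\Sb_t)^{\mathrm t}$.
Letting $x\to-\infty$ for real $\lambda$ and using \eqref{e.volterra}, we find
\begin{align*}
	\Sat_t=1+\int_\R\d y\,(pX_2)(y),
	\qquad
	\Sb_t=\int_\R\d y\,e^{-\img\lambda y}(qX_1)(y).
\end{align*}
These expressions are entire, and \ref{l.jost.a} follows from \eqref{e.X.bd}.
By \eqref{e.X.bd} again, $X_1$, $X_1'$, and $X_1''=-p'X_2-p\,(\img\lambda X_2+qX_1)$ are bounded uniformly for $x\in\R$ and $\im\lambda\leq v$.
Integrating by parts twice in the expression for $\Sb_t$ proves \ref{l.jost.b}.
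\end{proof}

We next verify \eqref{e.S}.
Take $\lambda$ real, so that the Jost solutions and their inverses are bounded in $x$, locally uniformly in $t$.
Integrating $\partial_x\big(\jost^+(t_1)^{-1}\jost^-(t)\big)$ over $\R$ gives
\begin{align*}
	\Sm(t_1)-\Sm(t)=\int_\R\d x\,\jost^+(t_1)^{-1}\big(\LU(t_1)-\LU(t)\big)\jost^-(t).
\end{align*}
Divide by $t_1-t$, let $t_1\to t$ by dominated convergence, and use $\partial_t\LU=\partial_x\LV-[\LU,\LV]$:
\begin{align*}
	\partial_t\Sm
	=\int_\R\d x\,(\jost^+)^{-1}(\partial_t\LU)\,\jost^-
	=\int_\R\d x\,\partial_x\big((\jost^+)^{-1}\LV\,\jost^-\big)
	=\tfrac14\lambda^2(\sigma_3\Sm-\Sm\sigma_3).
\end{align*}
The last step uses $\LV\to\frac14\lambda^2\sigma_3$ as $|x|\to\infty$.
This gives \eqref{e.S} for real $\lambda$, and hence for all $\lambda$.

By Lemma~\ref{l.jost}\ref{l.jost.a}, the functions $\Sa=\Sa_t$ and $\Sat=\Sat_t$ have finitely many zeros in the closed upper and lower half planes respectively, so $v_0$ exists.
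Moreover, $1/\Sa$ is bounded on $\{\im\lambda\geq v_0\}$ and $1/\Sat$ is bounded on $\{\im\lambda\leq-v_0\}$.
By Lemma~\ref{l.jost}\ref{l.jost.b}, the functions $\Sr_t:=\Sb_t/\Sa$ and $\Srt_t:=\Sbt_t/\Sat$ are then integrable along $\R+\img v_0$ and $\R-\img v_0$ respectively.
Thus $\rho(s;t,x)=R(x+s)$ and $\til\rho(s;t,x)=\til R(x-s)$, where
\begin{align*}
	R(y):=\int_{\R+\img v_0}\frac{\d\lambda}{2\pi}\,\Sr_t(\lambda)e^{\img\lambda y},
	\qquad
	\til R(y):=\int_{\R-\img v_0}\frac{\d\lambda}{2\pi}\,\Srt_t(\lambda)e^{-\img\lambda y}
\end{align*}
are continuous and satisfy
\begin{align}
	\label{e.R.bd}
	|R(y)|+|\til R(y)|\leq c\,e^{-v_0y},\qquad y\in\R.
\end{align}

\subsection{An explicit solution of the integral equations}
\label{s.marchenko}

Fix $t$.
On $\Lsp^2(0,\infty)$, we use the bilinear pairing $(f,g):=\int_0^\infty\d s\,f(s)g(s)$.
Put $R_x:=R(x+\cdot)$ and $\til R_x:=\til R(x+\cdot)$, and define the Hankel operators
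\begin{align*}
	(\oA_xf)(s):=(R_{x+s},f),
	\qquad
	(\oAt_xf)(s):=(\til R_{x+s},f).
\end{align*}
They are Hilbert--Schmidt by \eqref{e.R.bd}, and they act on vectors entry by entry.
For $s\geq0$, define the vectors
\begin{align}
	\label{e.Phi}
	\Phi(s):=\int_{\R+\img v_0}\frac{\d\lambda}{2\pi}\,\Sr_te^{\img\lambda(x+s)}\,Y^+,
	\qquad
	\til\Phi(s):=\int_{\R-\img v_0}\frac{\d\lambda}{2\pi}\,\Srt_te^{-\img\lambda(x+s)}\,X^+.
\end{align}
They are continuous in $(x,s)$ and are $O(e^{-v_0s})$, locally uniformly in $x$.

\begin{lem}
\label{l.marchenko}
For every $x$, we have $\Phi(0)=(P,q)^{\mathrm t}$ and $\til\Phi(0)=(-p,P)^{\mathrm t}$, and, at every $s\geq0$,
\begin{align}
	\label{e.marchenko}
	\Phi=R_x\,e_2-\oA_x\til\Phi,
	\qquad
	\til\Phi=\til R_x\,e_1-\oAt_x\Phi.
\end{align}
\end{lem}

\begin{proof}
The identity $\jost^-=\jost^+\Sm$ extends to complex $\lambda$, and its two columns read
\begin{align*}
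	\Sr_te^{\img\lambda x}Y^+=X^-/\Sa-X^+,
	\qquad
	\Srt_te^{-\img\lambda x}X^+=Y^-/\Sat-Y^+.
\end{align*}
For $\im\mu<v_0$, Fubini's theorem and the first relation give
\begin{align}
	\label{e.laplace}
	\int_0^\infty\d s\,e^{-\img\mu s}\Phi(s)
	=\int_{\R+\img v_0}\frac{\d\lambda}{2\pi\img}\,\frac{(X^+-e_1)-(X^-/\Sa-e_1)}{\lambda-\mu}
	=e_1-X^+|_{\lambda=\mu}.
\end{align}
To get the last equality, close the contour downward for $X^+-e_1$ and upward for $X^-/\Sa-e_1$.
These functions are analytic and $O(1/|\lambda|)$ in the respective half planes, so only the pole at $\mu$ in the first term contributes.
In the same way, for $\im\mu>-v_0$,
\begin{align}
	\label{e.laplace.t}
	\int_0^\infty\d s\,e^{\img\mu s}\til\Phi(s)
	=\int_{\R-\img v_0}\frac{\d\lambda}{2\pi\img}\,\frac{(Y^-/\Sat-e_2)-(Y^+-e_2)}{\lambda-\mu}
	=e_2-Y^+|_{\lambda=\mu}.
\end{align}
Substituting these expressions for $X^+$ and $Y^+$ into \eqref{e.Phi} gives \eqref{e.marchenko}.
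Next, a bounded continuous $f$ satisfies $f(0)=\lim_{\kappa\to\infty}\kappa\int_0^\infty\d s\,e^{-\kappa s}f(s)$.
Take $\mu=-\img\kappa$ in \eqref{e.laplace} and $\mu=\img\kappa$ in \eqref{e.laplace.t}.
Lemma~\ref{l.jost}\ref{l.jost.c} then gives the values at $s=0$.
\end{proof}

Let $\phi_x$ be the second entry of $\Phi$ and let $\til\phi_x$ be the first entry of $\til\Phi$.
By \eqref{e.marchenko}, the remaining entries are $\til\Phi_2=-\oAt_x\phi_x$ and $\Phi_1=-\oA_x\til\phi_x$.
Set $\oM_x:=\oid-\oA_x\oAt_x$ and $\oMt_x:=\oid-\oAt_x\oA_x$.
Lemma~\ref{l.marchenko} now gives
\begin{gather}
	\label{e.solved}
	\oM_x\phi_x=R_x,
	\qquad
	\oMt_x\til\phi_x=\til R_x
	\qquad\text{on }[0,\infty),
	\\
	\label{e.values}
	\phi_x(0)=q(x),
	\qquad
	\til\phi_x(0)=-p(x),
	\qquad
	(\til R_x,\phi_x)=-\til\Phi_2(0)=-P(x).
\end{gather}

\subsection{The linear ODE}

Let $f\otimes g$ denote the operator with kernel $f(s)g(s')$, which has trace $(f,g)$ and trace norm $\norm{f}_2\norm{g}_2$.
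Recall that the Fredholm determinant is multiplicative and that $\det(\oid+\mathbf{K})=1+\tr\mathbf{K}+O(\norm{\mathbf{K}}_{\tr}^2)$ as $\norm{\mathbf{K}}_{\tr}\to0$; see \cite[Chapter~3]{Sim}.
These facts give Jacobi's formula $\partial_x\det\oM=\tr(\oM^{-1}\partial_x\oM)\det\oM$, valid whenever $\oM$ is invertible and $\oM-\oid$ is $\Csp^1$ in the trace norm.

\begin{prop}
\label{p.ode}
For every $x\in\R$, the operator $\oA_x\oAt_x$ is trace-class, $\oM_x$ is invertible, and
\begin{align}
	\label{e.det}
	\det\oM_x=\exp\Big(\int_x^\infty\d y\,P(y)\Big).
\end{align}
\end{prop}

\begin{proof}
Comparing kernels shows that $\oA_x\oAt_x=\int_x^\infty\d y\,R_y\otimes\til R_y$.
By \eqref{e.R.bd}, the integrand is continuous and $O(e^{-2v_0y})$ in the trace norm.
In this norm, $\oA_x\oAt_x$ is therefore finite, is $\Csp^1$ in $x$, and tends to zero as $x\to+\infty$.
By \eqref{e.solved},
\begin{align}
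	\label{e.ode}
	\partial_x\oM_x=R_x\otimes\til R_x=\oM_x\oN_x,
	\qquad
	\oN_x:=\phi_x\otimes\til R_x.
\end{align}

Choose $x_0$ so large that $\oM_{x_0}$ is invertible.
Since $\oN_x$ is norm continuous, the linear equation $\partial_x\oZ_x=-\oN_x\oZ_x$ with $\oZ_{x_0}=\oM_{x_0}^{-1}$ has a solution in bounded operators on all of $\R$.
By \eqref{e.ode}, $\partial_x(\oM_x\oZ_x)=0$, so $\oM_x\oZ_x=\oid$ for every $x$.
Thus $\oM_x$ is onto, and it is invertible by the Fredholm alternative.

Finally, $\tr\oN_x=-P(x)$ by \eqref{e.values}, so Jacobi's formula reads $\partial_x\det\oM_x=-P(x)\det\oM_x$.
As $\det\oM_x\to1$ when $x\to+\infty$, we obtain \eqref{e.det}.
\end{proof}

\subsection{Proof of Theorem~\ref{t.formula}}

Only a change of notation remains, and we drop the index $x$ from the operators.
Identify the range of $\op$ with $\Lsp^2(0,\infty)$, and do the same for the range of $\om$ through $s\mapsto-s$.
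The kernels of $\orho$ and $\orhot$ are $R(x+s-s')$ and $\til R(x-s+s')$, so $\op\orho\om$ becomes $\oA$ and $\om\orhot\op$ becomes $\oAt$.
Consequently,
\begin{align*}
	\oid-\op\orho\om\orhot\op=\oM\oplus\oid,
	\qquad
	\oid-\om\orhot\op\orho\om=\oid\oplus\oMt.
\end{align*}
Proposition~\ref{p.ode} gives the trace-class property and, since $P'=-pq$, the formula \eqref{e.formula.det}.
It also gives both inverses, because direct multiplication shows that
\begin{align}
	\label{e.inverses}
	\oM^{-1}=\oid+\oA\oAt\oM^{-1},
	\qquad
	\oMt^{-1}=\oid+\oAt\oM^{-1}\oA.
\end{align}

By \eqref{e.inverses}, the two operators in \eqref{e.formula.q} have the kernels $1_{\{s>0\}}\,g(s,s')$ and $g(s,s')\,1_{\{s'<0\}}$, with the same function
\begin{align*}
	g(s,s'):=R(x+s-s')+\big(R_{x+s},\,\oAt\oM^{-1}R_{x-s'}\big).
\end{align*}
This function is continuous on $\R^2$, because $R$ is continuous and so is $y\mapsto R_y\in\Lsp^2(0,\infty)$.
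By \eqref{e.solved} and \eqref{e.values},
\begin{align*}
	g(0,0)=R(x)+(\oA\oAt\phi_x)(0)=\phi_x(0)=q(x),
\end{align*}
which is \eqref{e.formula.q}.
Conjugation by $s\mapsto-s$ turns the two operators in \eqref{e.formula.p} into the two in \eqref{e.formula.q}, with $R$ and $\til R$ interchanged.
Their kernels are therefore almost continuous, with the value $\til\phi_x(0)=-p(x)$ at the origin.
This is \eqref{e.formula.p}, and Theorem~\ref{t.formula} is proven.

\appendix

\section{The series for $\qfn[w]$}
\label{s.a.q}

\begin{proof}[Proof of Lemma~\ref{l.q}]
\ref{l.q.norm}
By Minkowski's integral inequality, it suffices to consider $\qic=\delta_y$.
Use $\hk(t,x)^2=(4\pi t)^{-1/2}\hk(t/2,x)$ and the semigroup property, and then evaluate a Dirichlet integral.
With $t_0:=0$ and $t_{n+1}:=t$, this gives
\begin{align*}
	\norm{\psi_n^z}_2^2
	=\hk(\tfrac t2,x-y)\int_{0<t_1<\dots<t_n<t}\frac{\d t_1\cdots\d t_n}{\prod_{j=0}^n\sqrt{4\pi(t_{j+1}-t_j)}}
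	=\frac{\sqrt\pi\,t^{n/2}}{2^n\,\Gamma(\frac{n+1}2)}\,\hk(t,x-y)^2.
\end{align*}
We may thus take $C_n^2=\sqrt\pi\,T^{n/2}2^{-n}/\Gamma(\frac{n+1}2)$.

\ref{l.q.bd}
The upper bound follows from \ref{l.q.norm}.
For the lower bound, sample $y$ from the probability measure $\hk(t,x-y)\,\qic(\d y)/q_0(z)$, and let $W$ be a Brownian bridge from $(0,y)$ to $z$.
For $0<t_1<\dots<t_n<t$, the density of $(W(t_1),\dots,W(t_n))$ is $\psi_n^z/q_0(z)$.
Hence $\ip{\psi_n^z,w^{\otimes n}}=q_0(z)\,\E[\Theta^n]/n!$ for $\Theta:=\int_0^t\d s\,w(s,W(s))$.
The same identity for $|w|$ justifies the use of Fubini's theorem, here and in summing over $n$.
The sum is the Feynman--Kac formula, and Jensen's inequality gives
\begin{align*}
	\qfn[w](z)/q_0(z)=\E[e^{\Theta}]\geq e^{\E[\Theta]}\geq e^{-C_1\norm{w}_2}.
\end{align*}

\ref{l.q.unique}
Since the series converges for $|w|$, it can be integrated term by term, and so it solves \eqref{e.int.q} with an absolutely convergent integral.
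Suppose that two solutions differ by $u$, with $|u|\leq c\,q_0$.
Iteration gives $|u(z)|\leq c\,\ip{\psi_n^z,|w|^{\otimes n}}$, which tends to zero as $n\to\infty$.
For continuity, write the integral in \eqref{e.int.q} as $\ip{\psi_1^z,wq/q_0}$, where $wq/q_0\in\Lsp^2$.
As $z\to z_*\in(0,T]\times\R$, the functions $\psi_1^z$ stay bounded in $\Lsp^2$ and converge almost everywhere to $\psi_1^{z_*}$.
They therefore converge weakly, which proves continuity.
\end{proof}

\begin{rmk}
\label{r.defn}
In \cite[Section~2.7]{Tsai}, $\qfn[w]$ is introduced as the continuous solution of \eqref{e.int.q} with $q-q_0\in\Lsp^2$, and is then identified with the series \eqref{e.series}.
For completeness, we check that any such solution equals the series.
Let $\mathbf{T}u(z):=\int\d z'\,\hk(z-z')(wu)(z')$.
The Young and Cauchy--Schwarz inequalities give
\begin{align*}
	\norm{\mathbf{T}u(t,\cdot)}_{\Lsp^2(\R)}^2\leq c\,\norm{w}_2^2\int_0^t\d s\,(t-s)^{-1/2}\norm{u(s,\cdot)}_{\Lsp^2(\R)}^2.
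\end{align*}
Iterating, $\norm{\mathbf{T}^nu}_2^2\leq(c\norm{w}_2^2)^n\norm{u}_2^2/\Gamma(\frac n2+1)$.
Hence the remainder $\mathbf{T}^n(q-q_0)$ in the iteration of \eqref{e.int.q} tends to zero.
We have shown that $\qfn[w]-q_0\in\Lsp^2$ for every minimizer.
Adding this condition to \eqref{e.min} therefore changes neither the minimum nor the set of minimizers.
\end{rmk}

\section{An interior gradient estimate}

\begin{lem}
\label{l.interior}
Let $D'$ and $D$ be open squares in $\R^2$ with $\overline{D'}\subset D$.
Suppose that $u,f\in\Lsp^\infty(D)$ satisfy $(\pm\partial_t-\frac12\partial_{xx})u=f$ in the sense of distributions.
Then $\norm{\partial_xu}_{\infty;D'}\leq c\,(\norm{u}_{\infty;D}+\norm{f}_{\infty;D})$, where $c$ depends only on the pair $(D',D)$ up to translation.
\end{lem}

\begin{proof}
By time reversal, assume that the sign is $+$.
Take $\chi\in\Ccsp^\infty(D)$ equal to $1$ near $\overline{D'}$, and let $*$ denote convolution on $\R^2$.
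Since $\chi u$ has compact support and $\hk$ is a fundamental solution of $\heat$,
\begin{align*}
	\chi u=\hk*\heat(\chi u)=\hk*(\chi f)+\hk*\big((\partial_t\chi+\tfrac12\partial_{xx}\chi)\,u\big)-(\partial_x\hk)*(u\,\partial_x\chi).
\end{align*}
Apply $\partial_x$ and restrict to $D'$.
The first term is bounded by $c\norm{f}_{\infty;D}$, because $\partial_x\hk$ is locally integrable on $\R^2$.
The other two are bounded by $c\norm{u}_{\infty;D}$, because $\hk$ is smooth away from the origin and the derivatives of $\chi$ vanish near $\overline{D'}$.
\end{proof}

\end{document}
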